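\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sk}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\res}{res}

\title{On the Kauffman bracket skein module of $\#_k(S^1\times S^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

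\begin{abstract}
Hoste and Przytycki computed the Kauffman bracket skein module of $S^1\times S^2$ over $\Z[A^{\pm1}]$, and Bakshi, Kim, Shi and Wang found a presentation for the connected sum of two copies. We determine the isomorphism type of the skein module of $\#_k(S^1\times S^2)$ over $\Z[A^{\pm1}]$ for every $k\geq2$. It is the direct sum of an explicit module of rank one and countably many copies of each cyclic module $\Z[A^{\pm1}]/(A^{2n}-1)$. The torsion submodule does not depend on $k$ and is never a direct summand, while the torsion-free quotient determines $k$. We also compute the skein module at every root of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kauffman bracket skein module $\Sk(M)$ of Przytycki \cite{Prz1} and Turaev \cite{Tur} extends the bracket polynomial to links in an oriented $3$-manifold $M$. For closed $M$ it becomes finite dimensional over $\mathbb Q(A)$ \cite{GJS}, but this change of coefficients discards the torsion, and with it much of what happens at roots of unity. The manifolds $M_k=\#_k(S^1\times S^2)$ are a basic example. Their skein modules over $\mathbb Q(A)$ are lines \cite{HP,Prz3}, a fact that underlies the Yang--Mills measure of \cite{BFK}. Over $R=\Z[A^{\pm1}]$ they are not finitely generated.

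Hoste and Przytycki \cite{HP} proved that $\Sk(M_1)\cong R\oplus\bigoplus_{n\geq3}R/(A^{2n}-1)$. Bakshi, Kim, Shi and Wang \cite{BKSW} gave an infinite presentation of $\Sk(M_2)$. They used it to exhibit two families of torsion elements and to show that the module is not the sum of a free module and a torsion module. They did not identify the torsion submodule, and they proposed the case of general $k$ as the next problem. Other connected sums treated over $R$ are $\mathbb RP^3\,\#\,\mathbb RP^3$, by Mroczkowski \cite{Mro}, and the connected sum of two solid tori, by Bakshi, L\^e and Przytycki \cite{BLP}. All of these computations take place in a handlebody of genus at most two. For $k\geq3$, torsion is known to exist (see \cite{BD}), but we know of no computation of $\Sk(M_k)$.

In this paper we show that, for every $k\geq2$,
\[
\Sk(M_k)\cong G_k\oplus\bigoplus_{n\geq1}\bigl(R/(A^{2n}-1)\bigr)^{\oplus\infty}.
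\]
Here $\oplus\infty$ denotes a countably infinite direct sum, and $G_k$ has generators $g_1,g_2,\dots$ and relations
\[
(A^{4n}-1)\bigl(g_m-(\Delta_n/\Delta_m)^{k-1}g_n\bigr)=0\quad\text{for }m\mid n,
\qquad \Delta_n=(-1)^{n-1}\frac{A^{2n}-A^{-2n}}{A^2-A^{-2}}.
\]
This is new even for $k=2$.

We do not list all the handle sliding relations. We use the genus two relation of \cite{BKSW} as a local move, and apply it to the submodule $\K$ spanned by $A^2-A^{-2}$ times the links that split off an $S^1\times S^2$ summand. After localising at a maximal ideal, the elements $A^n-A^{-n}$ are totally ordered by divisibility. This lets us move holes across a planar diagram until it has a standard form, and so determines $\K$. The quotient by $\K$ is a direct sum of cyclic modules indexed by multicurves. We find their orders with the Chebyshev homomorphism of Bonahon and Wong \cite{BW}, which was also used for lower bounds in \cite{DKS}.

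Section \ref{sec:basic} collects the definitions and earlier results that we need. The main theorem is proved in Section \ref{sec:main}, with some supporting arguments deferred to the Appendix. In Section \ref{sec:marche} we show that the torsion submodule is not a direct summand, and in Section \ref{sec:roots} we specialise to roots of unity. Section \ref{sec:future} lists some open problems.

\section{Basic definitions and properties}\label{sec:basic}

We write $\{n\}=A^n-A^{-n}$ and $\delta=-A^2-A^{-2}$, and $\Phi_n$ for the $n$th cyclotomic polynomial.

\begin{definition}
The \textbf{skein module} $\Sk(M)$ is the $R$-module generated by the isotopy classes of unoriented framed links in $M$, including the empty link $\varnothing$, subject to $L_+=AL_0+A^{-1}L_\infty$ and $L\sqcup\bigcirc=\delta L$. It is graded by $H_1(M;\Z/2)$, and a superscript $\alpha$ denotes the part of degree $\alpha$. For $\zeta\in\C^*$ we put $\Sk_\zeta(M)=\Sk(M)\otimes_{A=\zeta}\C$.
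\end{definition}

Let $\Sigma_k$ be a sphere with $k+1$ boundary components $\partial_0,\dots,\partial_k$, which we call \emph{holes}. We regard $M_k$ as the double of $H_k=\Sigma_k\times I$. For a properly embedded arc $e\subset\Sigma_k$, the double of $e\times I$ is a sphere $S_e$. Fix disjoint arcs $e_1,\dots,e_k$, with $e_i$ joining $\partial_i$ to $\partial_0$, and put $S_i=S_{e_i}$. A \emph{multicurve} is a disjoint union of homotopically nontrivial simple closed curves.

\begin{theorem}\label{thm:known}\hfill
\begin{enumerate}
\item \cite{Prz2} The multicurves on $\Sigma_k$ form a basis of the algebra $\Sk(H_k)$, whose product is given by stacking.
\item \cite{Prz2,BL} The map $\Sk(H_k)\to\Sk(M_k)$ is onto. Its kernel is spanned by differences $D^+-D^-$ of link diagrams that agree except in one strand. This strand runs along the whole of some $e_i$, over all other strands in $D^+$ and under them in $D^-$.
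\item \cite{HP,Prz3} The empty link is a basis of $\Sk(M_k)\otimes\mathbb Q(A)$.
\end{enumerate}
\end{theorem}

Part (3) defines the bracket $\br{\,\cdot\,}\colon\Sk(M_k)\to\mathbb Q(A)$, with $\br\varnothing=1$. It is invariant under orientation-preserving diffeomorphisms, and its kernel is the torsion submodule.

For a polynomial $f$ and a framed knot $a$, the skein $f(a)$ is formed from parallel copies of $a$. With $z=\lambda+\lambda^{-1}$ and $n\in\Z$, define polynomials in $\Z[z]$ by
\[
T_n=\lambda^n+\lambda^{-n},\qquad s_n=\frac{\lambda^n-\lambda^{-n}}{\lambda-\lambda^{-1}},\qquad
t_n=\begin{cases}(T_n-T_1)/(z^2-4)&n\text{ odd},\\ (T_n-T_2)/(z^2-4)&n\text{ even},\end{cases}
\]
and put $\tau_n=\{2\}t_n$. Thus $s_n$ is the Chebyshev polynomial $S_{n-1}$ of \cite{BKSW}, and the $t_n$ with $n\geq3$ are the torsion generators of \cite{HP}. We have $t_0=-1$, $t_1=t_2=0$, $t_{-n}=t_n$, and
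\[
s_xs_y=t_{x+y}-t_{x-y},\qquad s_{jm}=s_j(T_m)s_m,\qquad T_n^2-4=(z^2-4)s_n^2.
\]
Also $\Delta_n=s_n(\delta)=(-1)^{n-1}\{2n\}/\{2\}$. In this notation the relation $C(m,n)=0$ of Bakshi, Kim, Shi and Wang reads as follows.

\begin{theorem}[{\cite[Theorem 3.14 and Lemma 3.15]{BKSW}}]\label{thm:pants}
Let $\Pi$ be a pair of pants in an oriented $3$-manifold, with boundary curves $a,b,c$ framed by $\Pi$. Let $S$ be a sphere meeting $\Pi$ transversally in a single arc from $a$ to $b$. Put $E(m,n)=\{m+n\}s_m(a)s_n(b)$. Then
\[
E(m+1,n+1)+cE(m,n)+E(m-1,n-1)=0\qquad(m,n\in\Z)
\]
in the skein module of a regular neighbourhood of $\Pi\cup S$.
\end{theorem}

The identity persists if we add any link outside this neighbourhood, and in particular if we add parallel copies of $c$.

For a root of unity $\zeta$, we always write $N$ for the order of $\zeta^2$ and $r$ for the order of $\zeta^4$, and we put $\epsilon=\zeta^{r^2}$. If $N$ is odd, then $r=N$ and $\zeta^{2r}=1$. If $N$ is even, then $r=N/2$ and $\zeta^{2r}=-1$. In both cases $\epsilon^4=1$ and $T_r(\delta(\zeta))=\delta(\epsilon)=\pm2$.

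\begin{theorem}[\cite{BW,Le}]\label{thm:frob}
Replacing every component $a$ of a link by $T_r(a)$ defines an algebra homomorphism $F\colon\Sk_\epsilon(H_k)\to\Sk_\zeta(H_k)$. At $A=\zeta$, passing a strand through a knot that carries $T_r$ multiplies a skein by $\zeta^{2r}$.
\end{theorem}

We also need the Witten--Reshetikhin--Turaev functional and two algebraic lemmas. The next three statements are proved in the Appendix.

\begin{lemma}\label{lem:wrt}
If $r\geq2$, there is a linear map $W_\zeta\colon\Sk_\zeta(M_k)\to\C$ with $W_\zeta(\varnothing)=1$. If $N$ is odd, it also satisfies $W_\zeta(t_N(\partial_1))=1$.
\end{lemma}

The word \emph{locally} will mean after localising at a maximal ideal $\mm$ of $R$. Inclusions between submodules can be checked locally.

\begin{lemma}\label{lem:arith}
We have $(\{m\},\{n\})=(\{\gcd(m,n)\})$, and locally the elements $\{n\}$ are totally ordered by divisibility. For $n\geq2$ and $j\geq1$, the elements $(\Delta_n/\Delta_m)^j$, with $m$ a proper divisor of $n$, generate the ideal $(\Phi_n(A^4)^j)$.
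\end{lemma}

Call a module \emph{periodic} if each of its elements is killed by some $\{n\}$ with $n\geq1$. Call it \emph{elementary} if it is a countable direct sum of modules $R/\{n\}$ with $n\geq1$. Every elementary module is a direct summand of
\[
\T=\bigoplus_{n\geq1}(R/\{n\})^{\oplus\infty}.
\]

\begin{lemma}\label{lem:split}\hfill
\begin{enumerate}
\item Let $E$ be periodic and let $K\subset E$ have elementary quotient. Then every homomorphism from $K$ to an elementary module extends to $E$. In particular, if $K$ is elementary, it is a direct summand of $E$.
\item If each of $E$ and $\T$ is isomorphic to a direct summand of the other, then $E\cong\T$.
\end{enumerate}
\end{lemma}

\section{The Kauffman bracket skein module of $\#_k(S^1\times S^2)$}\label{sec:main}

From now on $k\geq2$ and $\Sk=\Sk(M_k)$. For $n\geq1$ put $g_n=s_n(\partial_0)s_n(\partial_1)\cdots s_n(\partial_k)$, so that $g_1=\varnothing$. Let $G_k\subset\Sk^0$ be the span of the $g_n$.

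\begin{theorem}\label{thm:main}
The relations
\begin{equation}\label{eq:G}
\{2n\}\bigl(g_m-(\Delta_n/\Delta_m)^{k-1}g_n\bigr)=0,\qquad m\mid n,
\end{equation}
give a presentation of $G_k$. The submodule $G_k$ is a direct summand of $\Sk(M_k)$, and
\[
\Sk(M_k)\cong G_k\oplus\T.
\]
\end{theorem}

\subsection{Relations from a pair of pants}

For $m\geq1$ dividing $n$, put $f_{n,m}=t_{n/m}(T_m)\in\Z[z]$. Solving the recurrence in Theorem \ref{thm:pants} gives the following identities. The calculation is in the Appendix.

\begin{lemma}\label{lem:rel}
In the setting of Theorem \ref{thm:pants}, let $n,y\in\Z$ and let $m\geq1$ divide $n$. Then
\begin{align}
\{n+2y\}\,s_{n+y}(a)s_y(b)&=(-1)^yA^n\,\tau_n(a)s_y(c),\label{eq:F}\\
\{n\}\,f_{n,m}(a)s_m(a)s_m(b)&=0,\label{eq:kill}\\
\{2\}\Delta_m\,f_{n,m}(a)s_m(a)s_m(b)&=\tau_n(a)s_m(c).\label{eq:H}
\end{align}
In particular, $\{n\}t_n(a)=0$ and
\begin{equation}\label{eq:H0}
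\{2\}\Delta_m\,s_m(a)s_m(b)=\{2\}s_m(c).
\end{equation}
\end{lemma}

Let $\Mod$ be the orientation-preserving mapping class group of $M_k$. We write $v\approx v'$ if the skeins $v,v'$ lie in the same $\Mod$-orbit. Fix an identification of $M_k$ with $(S^1\times S^2)\,\#\,M_{k-1}$. For $v\in\Sk(M_{k-1})$, let $f\#v$ be the union of $v$ with $f(S^1\times\mathrm{pt})$.

Suppose that a framed knot $a\subset M_k$ meets $S_e$ once, and that $v$ is a skein in the complement of $a\cup S_e$. A neighbourhood of $a\cup S_e$ is a punctured $S^1\times S^2$. Hence $f(a)\cup v\approx f\#v$, where on the right $v$ lies in the manifold $M_{k-1}$ obtained by surgery on $S_e$. The framing of $a$ does not matter here, since a twist about $S_e$ changes it by one.

\begin{definition}
Let $\K\subset\Sk$ be the graded submodule spanned by the $\Mod$-orbits of all $\tau_n\#v$, with $n\in\Z$ and $v\in\Sk(M_{k-1})$. Put $Q=\Sk/\K$.
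\end{definition}

We say that $v$ \emph{contains $s_y$} if $v=s_y(c)\cup v'$ for a framed knot $c$ and a skein $v'$ in its complement. In that case, joining $c$ to $S^1\times\mathrm{pt}$ by a band gives a pair of pants, so Lemma \ref{lem:rel} applies to $\tau_n\#v$.

\subsection{Planar diagrams and their brackets}

A \emph{diagram} on $\Sigma_k$ consists of a multicurve $\gamma$ and an integer \emph{colour} $y_i$ for each hole. It represents the skein $X=\gamma\prod_is_{y_i}(\partial_i)$, where the curves $\partial_i$ are drawn closer to the boundary than $\gamma$. Two holes are \emph{siblings} if $\gamma$ does not separate them. The diagram is \emph{reduced} if its colours are positive and no component of $\gamma$ is boundary parallel. It is a \emph{star} if $\gamma$ is empty.

Reduced diagrams span $\Sk(H_k)$. If a reduced diagram is not a star, then $\gamma$ bounds two disjoint innermost discs on the sphere, each containing at least two holes. So every reduced diagram has a pair of siblings.

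Let $p,q$ be siblings of colours $x,y$. Let $X_p$ be the diagram on $\Sigma_{k-1}$ obtained by capping off $p$ and erasing its curve. Choose an arc $e$ from $p$ to $q$ that misses $\gamma$, and apply \eqref{eq:F} to a neighbourhood of $p\cup e\cup q$. Surgery on $S_e$ merges the two holes into one, so
\begin{equation}\label{eq:cap}
\{x+y\}X\approx(-1)^yA^{x-y}\,\tau_{x-y}\#X_p.
\end{equation}
In particular, \emph{the module $Q$ is periodic}.

The next lemma is a special case of the shadow formula; see \cite{Car}. For a diagram $X$ and $r\geq1$, put $X^{[r]}=T_r(\gamma)\prod_is_{ry_i}(\partial_i)$, where $T_r$ is applied to every component of $\gamma$.

\begin{lemma}\label{lem:bracket}
For each diagram $X$ on $\Sigma_k$ there is an integer linear combination $P_X$ of rational functions $1/(s_{n_1}\cdots s_{n_{k-1}})$, with all $n_i\geq1$, such that
\[
\br{X^{[r]}}=\Delta_r^{1-k}P_X(T_r(\delta))\qquad\text{for all }r\geq1.
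\]
Consequently $\br{g_n}=\Delta_n^{1-k}$ and $\br\Sk=\br{G_k}$.
\end{lemma}

\begin{proof}
Since $s_{ry}=s_y(T_r)s_r$, absorbing a boundary parallel curve into a colour commutes with $X\mapsto X^{[r]}$. So we may assume that $X$ is reduced. We use induction on $k$, starting from the annulus $\Sigma_1$. There $\br{s_{rx}s_{ry}}=\br{t_{rx+ry}-t_{rx-ry}}$ is $1$ if $x=y$ and $0$ otherwise.

For $k\geq2$, choose siblings $p,q$ of colours $x,y$. The skein $\tau_n\#v$ is torsion when $n\neq0$. Hence \eqref{eq:cap} gives $\br{X^{[r]}}=0$ if $x\neq y$, and $\br{X^{[r]}}=\br{X_p^{[r]}}/\Delta_{ry}$ if $x=y$. As $\Delta_{ry}=\Delta_rs_y(T_r(\delta))$, the formula follows.

Taking $X=\varnothing$ gives $\br{g_n}$. Locally, $1/(\Delta_{n_1}\cdots\Delta_{n_{k-1}})$ is a multiple of one of the $\Delta_{n_i}^{1-k}$, by Lemma \ref{lem:arith}. Thus $\br\Sk=\br{G_k}$.
\end{proof}

\subsection{Generators of the submodule $\K$}

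In the next two lemmas we fix a maximal ideal $\mm$. Divisibility refers to $R_\mm$, and skeins are taken in $\Sk_\mm$.

\begin{lemma}\label{lem:vanish}
If $v$ contains $s_y$ and $\{2y\}$ does not divide $\{n\}$, then $\tau_n\#v=0$.
\end{lemma}

\begin{proof}
We have $n\neq0$, and $\{n\}$ divides $\{2y\}$. Put $m=\gcd(n,y)$. Then $\{n\}$ divides $\{2m\}$, because $\{2m\}\in(\{2n\},\{2y\})$. Since $s_m$ divides $s_y$, the skein $v$ contains $s_m$. By \eqref{eq:H} and \eqref{eq:kill}, $\tau_n\#v$ is $\{2m\}$ times an element killed by $\{n\}$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $X$ be a diagram on $\Sigma_{k-1}$ with siblings $p,q$ of colours $x,y$. Let $q'\neq p$ be a hole of colour $w$, possibly equal to $q$, and suppose that $\{2y\}$ divides $\{2w\}$. Form $X'$ by adding a sibling of $q'$ of colour $n+w$ and capping off $p$. Then $\tau_n\#X$ lies in the span of the orbits of $\tau_{x-y}\#X'$ and $\tau_{x+y}\#X'$.
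\end{lemma}

\begin{proof}
By Lemma \ref{lem:vanish}, we may assume that $\{2w\}$ divides $\{n\}$. Let $X^+$ be the diagram on $\Sigma_k$ that has both $p$ and the new hole. By \eqref{eq:cap}, $\tau_n\#X$ is in the orbit of a unit multiple of $\{n+2w\}X^+$. Now
\[
\{n+2w\}\in(\{2w\})\subset(\{2y\})\subset(\{x+y\},\{x-y\}).
\]
Apply \eqref{eq:cap} at $p,q$ to $\{x+y\}X^+$. For $\{x-y\}X^+$, do the same after changing the colour of $q$ to $-y$, which only changes the sign of the skein.
\end{proof}

Put $n^*=n/2$ for even $n$, and $n^*=n$ for odd $n$. In the expression $\tau_n\#g_m$, the star $g_m$ is taken on $\Sigma_{k-1}$.

\begin{proposition}\label{prop:gen}
The module $\K$ is spanned by the orbits of the $\tau_n\#g_m$ with $n\geq0$ and $m\mid n^*$.
\end{proposition}

\begin{proof}
We work locally and consider $\tau_n\#X$ for a reduced diagram $X$ on $\Sigma_{k-1}$.

We first reduce to stars, by induction on the number of components of $\gamma$. Choose disjoint innermost discs $V,V'$, and holes $q\in V$, $q'\in V'$ of colours $y,w$. After exchanging the discs if necessary, $\{2y\}$ divides $\{2w\}$. Apply Lemma \ref{lem:exchange} to each of the other holes of $V$ in turn. The new holes lie in $V'$, and the colours of $q$ and $q'$ do not change. At the end $\partial V$ is parallel to $q$. So the resulting diagrams are combinations of reduced diagrams with fewer components.

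Now let $X$ be a reduced star with least colour $m$, and let $n\geq0$. We use induction first on $m$ and then on $n$, where the values of $n$ are well ordered as $1\prec2\prec3\prec\cdots\prec0$.

Apply \eqref{eq:cap} in both orders to siblings of colours $y+n$ and $y$. This shows that adding $n$ to a colour of $X$ changes $\tau_n\#X$ only by a unit and a mapping class. We also have $s_{-y}=-s_y$ and $s_0=0$. So if $n>0$, we may assume that all colours lie in $[1,n/2]$. This reduction increases no colour.

\smallskip\noindent\textbf{Case I:} some hole $p$ has colour $x>m$. Apply Lemma \ref{lem:exchange} with $q=q'$ a hole of colour $m$. The star $X'$ still has least colour $m$. The integers $x\pm m$ are positive, and they are less than $n$ if $n>0$. So the induction hypothesis applies.

\smallskip\noindent\textbf{Case II:} $X=g_m$. Put $m'=\gcd(m,n^*)$. If $m'=m$ we are done, so let $m'<m$. By Lemma \ref{lem:vanish}, we may assume that $\{2m\}$ divides $\{n\}$. Since $\gcd(2m,n)$ divides $2m'$, it follows that $\{2m\}$ divides $\{2m'\}$.

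Choose two holes $q\neq q'$, and write $s_m=(s_m/s_{m'})s_{m'}$ at $q'$. This expresses $X$ as a combination of diagrams in which $q'$ has colour $m'$ and $\gamma$ consists of curves parallel to $q'$. Apply Lemma \ref{lem:exchange}, with $y=m$ and $w=m'$, to each original hole other than $q$ and $q'$. Afterwards $\gamma$ is parallel to $q$. We obtain a combination of stars with a hole of colour $m'<m$, and the induction hypothesis applies.
\end{proof}

\subsection{The structure of $\K$}

For $m\mid n$ put
\[
\eta_{n,m}=f_{n,m}(\partial_1)g_m,\qquad
\theta_{n,m}=\{2\}\Delta_m\eta_{n,m},\qquad
\kappa_m=\{2\}\Delta_mg_m=-\theta_{0,m}.
\]
By Lemma \ref{lem:rel}, $\{n\}\eta_{n,m}=0$ and $\theta_{n,m}\approx\tau_n\#g_m$. For odd $n$, both $\eta_{n,m}$ and $\theta_{n,m}$ have degree $[\partial_1]$. Let $g_m^{(i)}$ be the star with all colours $m$ on the surface obtained by cutting $\Sigma_k$ along $e_i$. The following lemma is proved in the Appendix.

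\begin{lemma}\label{lem:mcg}\hfill
\begin{enumerate}
\item We have $\kappa_m=\{2\}g_m^{(i)}$ for every $i$, and $\Mod$ fixes $\kappa_m$.
\item Fix an odd $n$ and a divisor $m$ of $n$. There are submodules $C(\alpha)\subset\Sk^\alpha$, for $\alpha\neq0$, such that $C([\partial_1])=R\theta_{n,m}$ and $\phi C(\alpha)=C(\phi\alpha)$ for all $\phi\in\Mod$. Each $C(\alpha)$ is generated by a skein $\tau_n(a)\cup g_m^{(i)}$, where $a\subset H_k$ is a knot meeting $S_i$ once.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $m\mid j$, and put $u=\Delta_j/\Delta_m$ and $h=s_j/s_m$. For every $f\in\Z[z]$,
\[
\{2\}\Delta_m\,(fh^2)(\partial_1)\,g_m\approx u^{k-2}\{2\}\Delta_j\,f(\partial_1)\,g_j.
\]
\end{lemma}

\begin{proof}
For $1\leq i\leq k$, let $Y_i$ have $i$ holes of colour $j$ and $k+1-i$ holes of colour $m$, the two groups being separated by a curve that carries $fh$. Then $Y_1\approx(fh^2)(\partial_1)g_m$ and $Y_k\approx f(\partial_1)g_j$. For $i<k$, capping off a hole of colour $m$ in $Y_i$ gives the same result as capping off a hole of colour $j$ in $Y_{i+1}$. By \eqref{eq:cap},
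\[
\{2\}\Delta_mY_i\approx\{2\}\Delta_jY_{i+1}=u\{2\}\Delta_mY_{i+1}.
\]
Hence $\{2\}\Delta_mY_1\approx u^{k-1}\{2\}\Delta_mY_k$, as required.
\end{proof}

\begin{proposition}\label{prop:K0}
The module $\K^0$ has generators $\kappa_1,\kappa_2,\dots$ and defining relations
\begin{equation}\label{eq:kappa}
u\kappa_m=u^{k-1}\kappa_n,\qquad m\mid n,\quad u=\Delta_n/\Delta_m.
\end{equation}
Its torsion submodule is periodic. A torsion element of $\K^0$ on which all $W_\zeta$ vanish is zero.
\end{proposition}

\begin{proof}
Let $m\mid n$. We have $(s_n/s_m)^2=1+f_{2n,m}$. Lemma \ref{lem:transfer} with $f=1$ and Lemma \ref{lem:mcg}(1) therefore give
\[
\kappa_m+\theta_{2n,m}=u^{k-2}\kappa_n.
\]
By Proposition \ref{prop:gen}, the $\kappa_n$ span $\K^0$. Multiplying by $u$ gives \eqref{eq:kappa}, because $u\theta_{2n,m}=\pm\{2n\}\eta_{2n,m}=0$.

Suppose that the bracket and all $W_\zeta$ vanish on $\sum_{m\leq n}\lambda_m\kappa_m$. We show by induction on $n$ that \eqref{eq:kappa} reduces this expression to zero. This proves both the presentation and the last assertion. Recall that $\br{\kappa_m}=\{2\}\Delta_m^{2-k}$, which settles the case $n=1$.

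For $n\geq2$, let $\zeta^4$ have order $n$. Then $W_\zeta(\kappa_n)=0$. For $m<n$, the relation $\Delta_m\kappa_1=\Delta_m^{k-1}\kappa_m$ shows that $W_\zeta(\kappa_m)$ is the value of $\br{\kappa_m}$ at $\zeta$. Hence the rational function
\[
\lambda_n\{2\}\Delta_n^{2-k}=-\sum_{m<n}\lambda_m\br{\kappa_m}
\]
vanishes at $\zeta$. It follows that $\Phi_n(A^4)^{k-1}$ divides $\lambda_n$. By Lemma \ref{lem:arith}, the relations \eqref{eq:kappa} express $\lambda_n\kappa_n$ in terms of earlier generators, which completes the induction.

Finally, let $x=\sum\lambda_m\kappa_m$ be torsion, and let $n$ be a common multiple of the indices. By \eqref{eq:kappa}, $\Delta_nx$ is a multiple of $\kappa_n$. Its bracket is zero, so $\Delta_nx=0$.
\end{proof}

The group $\Mod$ permutes the nonzero classes in $H_1(M_k;\Z/2)$ transitively. So it remains to treat $\alpha=[\partial_1]$. For odd $n\geq3$, put
\[
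\Lambda_n=\{n\}/\Phi_n(A^2),\qquad K_n=\Lambda_n\sum_mR\eta_{n,m},
\]
where $m$ runs over the proper divisors of $n$. Note that $\Lambda_n$ is the least common multiple of the corresponding $\{m\}$.

\begin{proposition}\label{prop:Ka}
For $\alpha=[\partial_1]$ we have $\K^\alpha=\bigoplus_nK_n$, and $K_n$ is a projective module of rank one over $R/\Phi_n(A^2)$. An element of $\K^\alpha$ on which all $W_\zeta$ vanish is zero.
\end{proposition}

\begin{proof}
All indices in this proof are odd and positive. By Proposition \ref{prop:gen} and Lemma \ref{lem:mcg}(2), the $\theta_{n,m}$ span $\K^\alpha$. We have $\theta_{n,n}=0$. Since $\{n\}\eta_{n,m}=0$ and $\gcd(2m,n)=m$,
\begin{equation}\label{eq:theta}
R\theta_{n,m}=R\{m\}\eta_{n,m}.
\end{equation}
For $m\mid j\mid n$ we have $f_{n,m}-f_{j,m}=f_{n,j}(s_j/s_m)^2$. Lemma \ref{lem:transfer} then gives $\theta_{n,m}-\theta_{j,m}\approx(\Delta_j/\Delta_m)^{k-2}\theta_{n,j}$. Either both sides vanish, or the mapping class relating them fixes $\alpha$. In both cases Lemma \ref{lem:mcg}(2) yields
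\begin{equation}\label{eq:add}
R(\theta_{n,m}-\theta_{j,m})=R(\Delta_j/\Delta_m)^{k-2}\theta_{n,j}.
\end{equation}

Let $K_{\leq n}$ be the span of the $\theta_{n',m}$ with $n'\leq n$. Define $K_{<n}$ similarly, and put $L_n=K_{\leq n}/K_{<n}$. By \eqref{eq:theta}, $K_n\subset K_{\leq n}$.

Working locally, choose a proper divisor $j$ of $n$ such that $\{2m\}$ divides $\{2j\}$ for every proper divisor $m$. For such an $m$, put $m'=\gcd(m,j)$, so that $\Delta_m/\Delta_{m'}$ is a unit. Two applications of \eqref{eq:add} give $R\theta_{n,m}=R\theta_{n,m'}\subset R\theta_{n,j}$ in $L_n$. So $\theta_{n,j}$ generates $L_n$ locally. Moreover, each $\{m\}$ divides both $\{2j\}$ and $\{n\}$, and hence divides $\{j\}$. Thus $\Lambda_n$ divides $\{j\}$, and $\theta_{n,j}\in K_n$ locally. We conclude that $L_n$ is locally cyclic and that $K_n\to L_n$ is onto. In particular, $\Phi_n(A^2)$ kills $L_n$.

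Let $\zeta$ be any root of $\Phi_n(A^2)$. Then $W_\zeta$ vanishes on $K_{<n}$, because $\{n'\}$ kills $\theta_{n',m}$. By Lemma \ref{lem:wrt}, it does not vanish on $\theta_{n,1}=\tau_n(\partial_1)$. So the annihilator of $L_n$ is exactly $(\Phi_n(A^2))$. Being finitely generated and locally cyclic, $L_n$ is projective of rank one over $R/\Phi_n(A^2)$.

The element $\Phi_n(A^2)$ acts injectively on each $L_{n'}$ with $n'<n$, and hence on $K_{<n}$. Therefore $K_n\cap K_{<n}=0$ and $K_n\cong L_n$. Finally, $L_n$ embeds in $L_n\otimes_\Z\C$. This space is a sum of lines, one for each root $\zeta$, and $W_\zeta$ is nonzero on the corresponding line. So a nonzero element of $\K^\alpha$ is detected by some $W_\zeta$ belonging to its last nonzero component.
\end{proof}

\subsection{The quotient $Q$}

View $\Sigma_k$ as the double of a polygon with truncated vertices $\partial_0,\dots,\partial_k$, and triangulate both copies by the diagonals from $\partial_0$. This gives $3k-3$ arcs, each joining distinct holes. The holes $\partial_0,\partial_1,\partial_2$ are pairwise joined.

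Multicurves $\gamma_\nu$ are parametrised by their intersection numbers $\nu=(\nu_e)$ with these arcs. The vectors that occur are the \emph{admissible} ones: $\nu_e+\nu_{e'}-\nu_{e''}$ is even and non-negative whenever $e,e',e''$ are the sides of a triangle. Order them by $\sum\nu_e$, breaking ties arbitrarily, and put
\[
d(\nu)=\gcd\nolimits_e(\nu_e+2).
\]
A reduced star has leading term $\gamma_\nu$, where $\nu_e+2=y_i+y_j$ for an arc $e$ joining $\partial_i$ to $\partial_j$.

Fix a root of unity $\zeta$. Let $Z$ be the algebra $\Sk_\epsilon(H_k)$ if $N$ is odd, and its part of degree zero if $N$ is even. Let $K_\zeta$ be the subspace of $\Sk_\zeta(M_k)$ spanned by the image of $\K$.

\begin{lemma}\label{lem:indep}
Left multiplication through $F$ makes $\Sk_\zeta(M_k)$ a $Z$-module, and $w_0=\prod_{j=1}^k(\partial_j^2-4)$ annihilates $K_\zeta$. If $w\in Z$ and $F(w)g_r\in K_\zeta$, then $w=0$.
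\end{lemma}

\begin{proof}
Let $\gamma\in Z$ be a multicurve. Either $\zeta^{2r}=1$, or $\gamma$ meets each $e_i$ an even number of times. By Theorem \ref{thm:frob}, a strand running along $e_i$ can be moved from below $F(\gamma)$ to above it without changing the skein. So multiplication by $F(\gamma)$ preserves the relations in Theorem \ref{thm:known}(2).

By Proposition \ref{prop:gen}, Proposition \ref{prop:K0} and Lemma \ref{lem:mcg}, $\K$ is spanned by skeins $\tau_n(a)\cup g_m^{(i)}$ with $a\subset H_k$ meeting $S_i$ once. Choose $j\in\{1,\dots,k\}$ different from $i$. Multiplying such a skein by $F(\partial_j^2-4)=(\partial_j^2-4)s_r(\partial_j)^2$ gives a skein in the orbit of $\tau_n\#v$, where $v$ contains $s_r$. This skein is killed by $\{n\}$, and by \eqref{eq:F} it is divisible by $\{n+2r\}$. At $\zeta$ we have $\{n+2r\}=\pm\{n\}$, so it vanishes there. Thus $w_0$ annihilates $K_\zeta$.

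Each $\Delta_n$ has at most a simple zero at $\zeta$, and has one only if $\Delta_r$ does. By Lemma \ref{lem:bracket}, the formula $\res(x)=(\Delta_r^{k-1}\br x)|_{A=\zeta}$ therefore defines a linear form on $\Sk_\zeta(M_k)$. For a diagram $X$ we have $F(X)g_r=X^{[r]}$. The same lemma gives
\[
\res(F(X)g_r)=P_X(\delta(\epsilon))=\br X|_{A=\epsilon}.
\]
Hence, if $F(w)g_r\in K_\zeta$, then $\br{w'w_0w}|_{A=\epsilon}=0$ for all $w'\in Z$.

The pairing $(w',w'')\mapsto\br{w'w''}|_{A=\epsilon}$ is nondegenerate on $Z$, by the orthogonality of spin networks (compare \cite{BFK}). Indeed, $\Delta_n(\epsilon)=\pm n$, so the Jones--Wenzl idempotents are defined at $\epsilon$. Inserting them in $\gamma_\nu$ along every arc gives a homogeneous basis $\Gamma_\nu$ of $\Sk_\epsilon(H_k)$. Fusion along the spheres $S_e$ gives $\br{\Gamma_\mu\Gamma_\nu}=0$ for $\mu\neq\nu$. For $\mu=\nu$ it gives a product of theta evaluations divided by $\prod_e\Delta_{\nu_e+1}$. This is a ratio of products of the $\Delta_n$ \cite[Chapter 14]{Lic}, and so is nonzero at $\epsilon$.

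It follows that $w_0w=0$. The algebra $\Sk_\epsilon(H_k)$ is free over the polynomial ring in the boundary curves, so $w=0$.
\end{proof}

\begin{proposition}\label{prop:Q}
For each admissible $\nu$ there is a homogeneous element $\xi_\nu\in Q$ that is killed by $\{d(\nu)\}$ and equals $\gamma_\nu$ plus earlier terms. For any such choice,
\[
Q=\bigoplus_\nu R\xi_\nu,\qquad R\xi_\nu\cong R/\{d(\nu)\}.
\]
Moreover, $\Sk_\zeta(M_k)=F(Z)g_r\oplus K_\zeta$ for every root of unity $\zeta$.
\end{proposition}

\begin{proof}
Let $Q_{<\nu}$ and $Q_{\leq\nu}$ be the spans of the corresponding multicurves. We claim that $\{\nu_e+2\}\gamma_\nu\in Q_{<\nu}$ for every arc $e$. If $\nu_e=0$, then $\gamma_\nu$ misses the nonseparating sphere $S_e$, and so $\{2\}\gamma_\nu\in\K$. If $n=\nu_e>0$, we sweep the first of the $n$ strands around $S_e$, as in \cite{HP,Prz3}. This inserts the braid $\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1$ and two positive kinks. In its expansion the identity tangle has coefficient $A^{2n-2}A^6=A^{2n+4}$, and all other terms meet $e$ fewer times. This proves the claim. By Lemma \ref{lem:arith},
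\begin{equation}\label{eq:upper}
\{d(\nu)\}\gamma_\nu\in Q_{<\nu}.
\end{equation}

Fix $\zeta$, and suppose that $N$ divides $d(\mu)$. Define integers $\mu'_e$ by $\mu_e+2=r(\mu'_e+2)$. At a triangle,
\[
\mu_e+\mu_{e'}-\mu_{e''}+2=r(\mu'_e+\mu'_{e'}-\mu'_{e''}+2).
\]
The last factor is positive. It is also even, because either $r$ is odd, or $N=2r$ and all $\mu'_e$ are even. Hence $\mu'$ is admissible and $\gamma_{\mu'}\in Z$. The skein $F(\gamma_{\mu'})g_r$ equals $\gamma_\mu$ plus earlier terms.

If $N$ does not divide $d(\mu)$, then \eqref{eq:upper} expresses $\gamma_\mu$ through earlier terms in $\Sk_\zeta(M_k)/K_\zeta$. So the image of $Q_{<\nu}$ in this space spans the same subspace as the $F(\gamma_{\mu'})g_r$ with $\mu<\nu$ and $N\mid d(\mu)$. Together with Lemma \ref{lem:indep}, this proves the last assertion. It also shows that $\gamma_\nu$ lies outside that subspace when $N\mid d(\nu)$.

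Now let $\lambda\gamma_\nu\in Q_{<\nu}$. By what we have just seen, $\lambda$ vanishes at every root of $\{d(\nu)\}$, and so is divisible by $\{d(\nu)\}$. Thus $Q_{\leq\nu}/Q_{<\nu}\cong R/\{d(\nu)\}$. Since $Q$ is periodic, Lemma \ref{lem:split}(1) shows inductively that each step of the filtration splits. A homogeneous component of a splitting element gives $\xi_\nu$. Conversely, any $\xi_\nu$ as in the statement splits that step.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:periodic}
The torsion submodule of $\Sk$ is periodic.
\end{lemma}

\begin{proof}
It suffices to consider a torsion element $x$ of degree $0$ or $[\partial_1]$. Both $Q$ and $\Tors\K$ are periodic, so there is $n\geq1$ with $\{n\}x\in\K$ and $\{n\}^2x=0$. The second condition implies that $W_\zeta(\{n\}x)=0$ for all $\zeta$. By Propositions \ref{prop:K0} and \ref{prop:Ka}, $\{n\}x=0$.
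\end{proof}

The leading term of $g_n$ has $\nu=(2n-2,\dots,2n-2)$ and $d(\nu)=2n$. Also $\{2n\}g_n=\pm\kappa_n\in\K$. We may therefore take $\xi_\nu=g_n$ for these constant vectors, and we do so.

\begin{lemma}\label{lem:G}
The relations \eqref{eq:G} present $G_k$, and $\Tors G_k\cong\bigoplus_{n\geq2}R/\{2n\}$.
\end{lemma}

\begin{proof}
If $\sum\lambda_ng_n=0$, then Proposition \ref{prop:Q} shows that $\{2n\}$ divides $\lambda_n$ for all $n$. So this is a relation between the $\kappa_n$, and it follows from \eqref{eq:kappa}. Up to sign, \eqref{eq:kappa} is \eqref{eq:G}.

Now work in the free module on the symbols $g_n$. For $n\geq2$, Lemma \ref{lem:arith} provides a combination $h_n$ of the elements $(\Delta_n/\Delta_m)^{k-1}g_n-g_m$, with $m$ a proper divisor of $n$, in which $g_n$ has coefficient $\Phi_n(A^4)^{k-1}$. If $\sum_{m\leq n}\lambda_m\Delta_m^{1-k}=0$, a comparison of poles shows that $\Phi_n(A^4)^{k-1}$ divides $\lambda_n$. By successive subtraction, the $h_n$ form a basis of the kernel of the bracket. The same subtraction writes $(\Delta_n/\Delta_m)^{k-1}g_n-g_m$ in terms of the $h_j$ with $j\mid n$. Hence the relations \eqref{eq:G} span the same submodule as the $\{2n\}h_n$.
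\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Degree zero.} We have $\K^0\subset G_k$. So $Q'=\Sk^0/G_k$ is the direct sum of the $R\xi_\nu$ of degree zero with $\nu$ nonconstant. Since $\br\Sk=\br{G_k}$, the sequence
\[
0\longrightarrow\Tors G_k\longrightarrow\Tors\Sk^0\longrightarrow Q'\longrightarrow0
\]
is exact. It splits by Lemmas \ref{lem:periodic}, \ref{lem:G} and \ref{lem:split}(1). Therefore $\Sk^0\cong G_k\oplus Q'$.

\smallskip\emph{Degree $\alpha=[\partial_1]$.} The module $\Sk^\alpha$ is torsion, and hence periodic. Let $B=\bigoplus_{(n,m)}R/\{n\}$, where $n$ is odd and $m$ is a proper divisor of $n$. Let $\pi\colon B\to\Sk^\alpha$ send the generators to the $\eta_{n,m}$.

For each $n$, the map $\pi$ sends the $R/\Phi_n(A^2)$-module $\Lambda_n\bigoplus_mR/\{n\}$ onto the projective module $K_n$. So there is $\sigma\colon\K^\alpha\to B$ such that $\pi\sigma$ is the inclusion. Extend $\sigma$ to $\Sk^\alpha$ by Lemma \ref{lem:split}(1). Then $\mathrm{id}-\pi\sigma$ vanishes on $\K^\alpha$ and induces a map $\rho\colon Q^\alpha\to\Sk^\alpha$. Thus the identity of $\Sk^\alpha$ factors through $B\oplus Q^\alpha$, and $\Sk^\alpha$ is a direct summand of an elementary module.

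The leading term of $\eta_{n,m}$ is that of the star with $y_1=n-m$ and all other colours $m$. These leading terms are distinct, and have $d(\nu)=\gcd(n,2m)=m$. By \eqref{eq:theta}, we may take $\xi_\nu=\eta_{n,m}$ for them. Then $\Sk^\alpha/\pi(B)$ is the direct sum $Q''$ of the remaining $R\xi_\nu$ of degree $\alpha$. The restriction of $\rho$ to $Q''$ is a section of $\Sk^\alpha\to Q''$. So $Q''$ is a direct summand of $\Sk^\alpha$.

\smallskip\emph{Counting summands.} We have shown that $G_k$ has a complement $E\cong Q'\oplus\bigoplus_{\alpha\neq0}\Sk^\alpha$, and that $E$ is a direct summand of $\T$. Consider the following stars, for $l\geq1$.
\begin{enumerate}
\item For $d=2m$, take $y_1=(2l+1)m$ and all other colours $m$.
\item For odd $d$, take $y_1=2d$, $y_2=(2l+1)d$ and all other colours $d$.
\end{enumerate}
In both cases the leading term has $d(\nu)=d$. It indexes a summand of $Q'$ in the first case and of $Q''$ in the second. So each $R/\{d\}$ occurs infinitely often in $Q'\oplus Q''$, and $\T$ is a direct summand of $E$. By Lemma \ref{lem:split}(2), $E\cong\T$.
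\end{proof}

\section{Torsion and March\'e's conjecture}\label{sec:marche}

\begin{corollary}\label{cor:tors}
For $k\geq2$, the torsion submodule of $\Sk(M_k)$ is isomorphic to $\T$. The bracket identifies the torsion-free quotient with
\[
\bigcup_{n\geq2}\ \bigl(\Phi_2(A^4)\Phi_3(A^4)\cdots\Phi_n(A^4)\bigr)^{1-k}R\ \subset\ \mathbb Q(A).
\]
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:main} and Lemma \ref{lem:G}. For the second, use Lemma \ref{lem:bracket} and note that $\sum_{m\leq n}R\Delta_m^{1-k}=R\operatorname{lcm}(\Delta_1,\dots,\Delta_n)^{1-k}$. This equality holds locally by Lemma \ref{lem:arith}.
\end{proof}

A conjecture of March\'e, recorded in \cite{DW}, would make the skein module of every closed $3$-manifold the sum of a free module and a torsion module. Bakshi \cite{Bak} observed that it fails for $\mathbb RP^3\,\#\,\mathbb RP^3$, and \cite[Theorem 4.3]{BKSW} shows that it fails for $M_2$. For all $k\geq2$, the torsion has no complement at all, free or otherwise.

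\begin{theorem}
Let $k\geq2$. The torsion submodule of $\Sk(M_k)$ is not a direct summand, and every homomorphism $\Sk(M_k)\to R$ is zero. The modules $\Sk(M_k)$ are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Suppose that the bracket has a section $\sigma\colon\br\Sk\to\Sk$. Then $\sigma(1)-\varnothing$ is torsion, so it is killed by some $\{n\}$. Choose $\zeta$ with $r>n$. Then $W_\zeta(\sigma(1))=W_\zeta(\varnothing)=1$. But $\sigma(1)=\Delta_r\sigma(1/\Delta_r)$ and $\Delta_r(\zeta)=0$, which is a contradiction.

By Corollary \ref{cor:tors}, the largest order of a pole of an element of $\br\Sk$ is $k-1$ at every root of unity with $r\geq2$. A homomorphism between submodules of $\mathbb Q(A)$ is multiplication by a rational function. If that function is nonzero, it changes these orders at only finitely many points. This proves the remaining statements.
\end{proof}

\section{The skein module at roots of unity}\label{sec:roots}

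The construction of traces at roots of unity was one of the motivations of \cite{BKSW}. The next result describes the space $\Sk_\zeta(M_k)$, and hence all linear forms on it.

\begin{theorem}\label{thm:roots}
Let $k\geq2$ and let $\zeta$ be a root of unity. Then $\Sk_\zeta(M_k)=F(Z)g_r\oplus K_\zeta$, where the first summand is a free $Z$-module of rank one and
\[
\dim K_\zeta=\begin{cases}0&N\leq2,\\ 1&N\geq4\text{ even},\\ 2^k&N\geq3\text{ odd}.\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:indep} and Proposition \ref{prop:Q}, only the dimension remains. If $N\leq2$, then $\{2\}$ vanishes at $\zeta$ and $K_\zeta=0$. Let $N\geq3$. At $\zeta$, the element $\kappa_m$ is zero if $r\mid m$, and is a multiple of $\varnothing$ otherwise, by \eqref{eq:kappa}. As $W_\zeta(\kappa_1)\neq0$, the degree zero part of $K_\zeta$ is a line.

By Proposition \ref{prop:Ka}, the specialisation of $K_n$ is zero unless $n=N$. In that case it is a line on which $W_\zeta$ is nonzero. So each nonzero degree contributes one dimension if $N$ is odd, and none if $N$ is even.
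\end{proof}

\begin{remark}
For $\zeta$ of odd order, the skein module of a closed $3$-manifold defines a coherent sheaf on the character scheme. Its fibres at noncentral characters are lines \cite{FKL,KK}. The preprint \cite{Kor} asserts that the sheaf is a line bundle everywhere if the scheme is reduced. Theorem \ref{thm:roots} disagrees with this for $M_k$, because $w_0$ annihilates $K_\zeta$. The torsion can be checked independently of our main argument. Equation \eqref{eq:H0}, applied along $e_1$, gives $(T_r(\partial_2)^2-4)\varnothing=0$ in $\Sk_\zeta(M_2)$, whereas $W_\zeta(\varnothing)=1$.
\end{remark}

\section{Future directions}\label{sec:future}

Our isomorphism between the complement of $G_k$ and $\T$ is not canonical. It would be useful to have closed formulas for generators of its cyclic summands, and to describe the action of $\Mod$ on them. Lemma \ref{lem:rel} holds in any oriented $3$-manifold with a nonseparating sphere, so it may also help to compute $\Sk(M\,\#\,M_k)$. We have not addressed the conjecture of \cite{BKSW} that no nontrivial connected sum of closed manifolds has a skein module of the form free plus torsion.

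\section{Appendix}

\subsection{Proofs of the lemmas in Section \ref{sec:basic}}

\begin{proof}[Proof of Lemma \ref{lem:wrt}]
Present $M_k$ as zero surgery on an unlink $U\subset S^3\setminus H_k$ whose $i$th component passes through the hole $\partial_i$. Put $\omega=\sum_{y=1}^{r-1}\Delta_ys_y$ and $\lambda_y=-\zeta^{2y}-\zeta^{-2y}$. At $A=\zeta$,
\[
\{2\}^2\sum_{y=1}^{r-1}\Delta_y^2=\sum_{y=1}^{r-1}(\lambda_y^2-4)=-2r\neq0.
\]
Let $W_\zeta(L)$ be the Kauffman bracket of $L\cup\omega(U)$ in $S^3$, divided by $(\sum\Delta_y^2)^k$. For $r\geq3$, this is invariant under sliding $L$ over $U$ by the handle slide property of $\omega$ \cite[Chapter 13]{Lic}. For $r=2$ we have $\delta=0$, so it vanishes on every nonempty link and is again invariant.

A meridian carrying $f$ acts on a strand carrying $s_y$ by the scalar $f(\lambda_y)$. If $N=r$ is odd, then $T_r(\lambda_y)=-2$ and $\sum_y\lambda_y=2$. Hence
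\[
W_\zeta(t_r(\partial_1))=-\frac1{2r}\sum_{y=1}^{r-1}\bigl(T_r(\lambda_y)-\lambda_y\bigr)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arith}]
The first statement follows from the Euclidean algorithm and the identity $\{m+n\}=A^m\{n\}+A^{-n}\{m\}$. In a local ring, a principal ideal generated by two elements is generated by one of them. This gives the total ordering. The elements $(\Delta_n/\Delta_m)^j$ are then also totally ordered locally. So they generate the same ideal as their greatest common divisor, which is $\Phi_n(A^4)^j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Part (1) is a form of the standard fact that extensions of permutation lattices split. Let $\sigma\colon K\to B$ be a homomorphism with $B$ elementary. Let $x\in E$ lift the generator of a summand $R/\{d\}$ of $E/K$. It suffices to show that $\sigma(\{d\}x)$ is divisible by $\{d\}$ in $B$. Choose a multiple $n$ of $d$ with $\{n\}x=0$. Each coordinate $p\in R/\{l\}$ of $\sigma(\{d\}x)$ is killed by $\{n\}/\{d\}$, which has no root in common with $\{d\}$. So $p$ is divisible by $\{\gcd(d,l)\}$, and hence by $\{d\}$ in $R/\{l\}$.

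Part (2) is the Eilenberg swindle. Write $\T\cong E\oplus E'$ and $E\cong\T\oplus E''$. Since $\T\cong\T^{\oplus\infty}$, the first isomorphism gives $\T\cong E\oplus\T$, and the second gives $E\cong\T\oplus E$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rel}}

By Theorem \ref{thm:pants}, the sequence $(-1)^{y-1}E(n+y,y)$ satisfies the Chebyshev recurrence in $y$ with variable $c$. It vanishes at $y=0$, so
\begin{equation}\label{eq:solve}
\{n+2y\}s_{n+y}(a)s_y(b)=(-1)^{y-1}\{n+2\}s_{n+1}(a)s_y(c).
\end{equation}
The right side is odd in $y$. Therefore
\begin{equation}\label{eq:reflect}
\{n+2y\}s_{n+y}(a)s_y(b)=\{n-2y\}s_{n-y}(a)s_y(b).
\end{equation}
Fix $m\geq1$, and put $\vartheta_j=f_{jm,m}(a)s_m(a)s_m(b)$ and $v_j=\{jm\}\vartheta_j$. Then $s_{jm}(a)s_m(b)=\vartheta_{j+1}-\vartheta_{j-1}$. With $n=jm$ and $y=m$, equation \eqref{eq:reflect} becomes
\[
v_{j+2}-(A^{2m}+A^{-2m})v_j+v_{j-2}=0.
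\]
Since $v_{-1}=v_0=v_1=v_2=0$, all $v_j$ vanish. This is \eqref{eq:kill}. For $n=jm$ it follows that
\begin{equation}\label{eq:last}
\{n+2m\}s_{n+m}(a)s_m(b)=-\{n+2m\}\vartheta_j=-A^n\{2m\}\vartheta_j.
\end{equation}
The case $m=1$ reads $\{n+2\}s_{n+1}(a)=-A^n\tau_n(a)$. Substituting it in \eqref{eq:solve} gives \eqref{eq:F}. Comparing \eqref{eq:F} with \eqref{eq:last} gives \eqref{eq:H}. \qed

\subsection{Proof of Lemma \ref{lem:mcg}}

Let $\Mod_i\subset\Mod$ consist of the classes of diffeomorphisms that preserve $S_i$ and become isotopic to the identity after surgery on $S_i$. It contains the slides of the ends of the $i$th handle, the flip of that handle, and the twist about $S_i$. By Laudenbach's theorem \cite{Lau}, $\Mod\to\operatorname{Out}(\pi_1M_k)$ is onto, with kernel generated by these twists. Slides and flips realise the transvections and inversions, which generate $\operatorname{Out}(\pi_1M_k)$. So the groups $\Mod_i$ generate $\Mod$.

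The group $\Mod_i$ fixes every link that misses $S_i$. Indeed, an isotopy of links in $M_{k-1}$ can be made to avoid the two surgery balls. Equation \eqref{eq:H0} gives $\kappa_m=\{2\}g_m^{(i)}$ for every $i$, and part (1) follows. For part (2) we use the following lemma.

\begin{lemma}\label{lem:class}
Let $v$ be a link that misses $S_i$ and whose components carry polynomials. Let $a$ be a framed knot that is disjoint from $v$ and meets $S_i$ once. Up to a unit, $\tau_n(a)\cup v$ depends on $a$ only through its class in $H_1(M_k;\Z/2)$.
\end{lemma}

\begin{proof}
We have $\tau_n(a)=-A^{-n}\{n+2\}s_{n+1}(a)$, and a change of framing multiplies $s_{n+1}(a)$ by a unit. By the light bulb trick, any strand can be passed through $a$ by sweeping it across $S_i$. So, up to a unit, only the homotopy class of the arc $a\setminus S_i$ in $M_k\setminus S_i$ matters. These classes form a torsor under $\pi_1M_{k-1}$.

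Represent $w\in\pi_1M_{k-1}$ by a framed knot $c$ that misses $S_i$, joined to $a$ by a band. The third boundary curve $b$ of the resulting pair of pants represents $aw$ or $aw^{-1}$. A half twist in the band exchanges the two possibilities. Apply \eqref{eq:F} in both orders to $\{n+2\}s_1(a)s_{n+1}(b)$. This shows that $\tau_n(b)$ is a unit multiple of $\tau_n(a)s_{n+1}(c)$, which does not depend on the band.

So $aw$ and $aw^{-1}$ give the same skein up to a unit. Since $a$ is arbitrary, so do $a$ and $aw^2$. Finally, the squares generate the kernel of $\pi_1M_{k-1}\to H_1(M_k;\Z/2)$.
\end{proof}

Fix an odd $n$ and a divisor $m$. If $\alpha\cdot S_i=1$, let $C_i(\alpha)$ be generated by $\tau_n(a)\cup g_m^{(i)}$, where $a$ is any knot of class $\alpha$ that meets $S_i$ once. Such a knot can be chosen in $H_k$. By Lemma \ref{lem:class}, $C_i(\alpha)$ is well defined, and
\begin{equation}\label{eq:Ci}
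\phi C_i(\alpha)=C_i(\phi\alpha)\qquad\text{for }\phi\in\Mod_i.
\end{equation}
For $0\leq l\leq k$ put $\theta^l=\{2\}\Delta_mf_{n,m}(\partial_l)g_m$. Applying \eqref{eq:H} along $e_i$ gives
\[
C_i([\partial_i])=R\theta^i,\qquad C_i([\partial_0])=R\theta^0.
\]
Let $i,j\in\{1,\dots,k\}$ be distinct. Applying \eqref{eq:H0} along $e_j$ shows that $\theta^i$ is represented in the complement of $S_j$.

Consider the products $\psi\in\Mod_i$ of slides along loops that miss $S_j$. They preserve $S_j$, and hence normalise $\Mod_j$. They act transitively on the classes with $\alpha\cdot S_i=1$ and a given value of $\alpha\cdot S_j$. Let $\alpha\cdot S_i=1$.

\smallskip\noindent\textbf{Case I:} $\alpha\cdot S_j=0$. Choose $\psi$ with $\psi[\partial_i]=\alpha$. Then $C_i(\alpha)=R\psi\theta^i$ is represented in the complement of $S_j$. So $\Mod_j$ fixes both $C_i(\alpha)$ and $\alpha$.

\smallskip\noindent\textbf{Case II:} $\alpha\cdot S_j=1$. Choose $\psi$ with $\psi[\partial_0]=\alpha$, and $\chi\in\Mod_j$ with $\chi[\partial_j]=[\partial_0]$. Since $\psi$ fixes $\theta^j$ and $[\partial_j]$, equation \eqref{eq:Ci} gives
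\[
C_i(\alpha)=R\psi\theta^0=R\psi\chi\theta^j=(\psi\chi\psi^{-1})C_j([\partial_j])=C_j(\alpha).
\]

By Case II, the module $C(\alpha)=C_i(\alpha)$ does not depend on $i$. By \eqref{eq:Ci} and Case I, the equality $\phi C(\alpha)=C(\phi\alpha)$ holds for $\phi$ in each $\Mod_j$, and hence for all $\phi\in\Mod$. \qed

\end{document}
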